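\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\newcommand{\TI}{\mathsf{TI}}
\newcommand{\cB}{\mathcal B}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Orbit problems for polynomial functors and the Agrawal--Saxena question on cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

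\begin{document}
\maketitle

\begin{abstract}
We prove that, over an arbitrary field and for each fixed $d\geq3$, equivalence of forms of degree $d$ is polynomial-time equivalent to isomorphism of $3$-tensors. In particular, it reduces to equivalence of cubic forms, which answers a question of Agrawal and Saxena. No assumption on the characteristic or on the existence of roots is needed. The same conclusion holds for every Schur functor of degree at least three and, over a perfect field, for every strict polynomial functor that has a weight with at least three nonzero entries. Over a finite field of odd characteristic, all remaining functors have orbit problems solvable in randomized polynomial time. The hardness proof enlarges a tensor by a gadget of linear size and uses the conjugacy of maximal split tori to recover its three factors. It also applies to affine equivalence of cubic Boolean functions.
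\end{abstract}

\section{Introduction}
\label{sec:introduction}

Two forms of degree $d$ over a field $F$ are equivalent if an invertible linear substitution carries one to the other. Agrawal and Saxena \cite{AS2005,AS2006} showed that this relation is already very expressive for $d=3$: isomorphism of commutative algebras, and hence of graphs, reduces to it. They also reduced equivalence of forms of degree $d$ to algebra isomorphism, provided that every element of $F$ is a $d$th power. They asked whether every degree reduces to the cubic case over every field; see \cite{AS2006,Saxena2006}. Grochow and Qiao \cite{GQ2023}, building on \cite{FGS2019}, placed these problems in the class $\TI$ of problems reducible to isomorphism of $3$-tensors. Their treatment of forms identifies them with symmetric tensors and requires $d!$ to be invertible. Neither hypothesis holds, for example, for quartic forms over $\bF_3$ or cubic forms over $\bF_4$. Our first result removes both.

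\begin{theorem}[Forms over an arbitrary field]
\label{thm:forms}
Let $F$ be a field and let $d\geq3$. Equivalence of forms of degree $d$ over $F$ is $\TI$-complete. In particular, it reduces in polynomial time to equivalence of cubic forms over $F$.
\end{theorem}

Forms of degree $d$ are the elements of $\Sym^d(V)$, and the same question can be asked for any other polynomial functor $P$ in place of $\Sym^d$. The \emph{orbit problem} of $P$ asks whether two given vectors of $P(F^n)$ lie in the same $\GL_n(F)$-orbit. The relevant invariant is the \emph{width} $w(P)$, the largest number of nonzero entries in a weight of $P$. In characteristic zero it equals the degree. In positive characteristic it can be smaller, because of Frobenius twists.

\begin{theorem}[Completeness and dichotomy]
\label{thm:dichotomy}
Let $P$ be a strict polynomial functor of finite degree over a field $F$.
\begin{enumerate}[label=\textup{(\roman*)}]
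\item The orbit problem of $P$ belongs to $\TI$.
\item It is $\TI$-complete if $P$ has the weight $(1^e)=(1,\ldots,1)$ for some $e\geq3$. It is also $\TI$-complete if $F$ is perfect and $w(P)\geq3$.
\item If $F$ is finite of odd characteristic and $w(P)\leq2$, it is solvable in randomized polynomial time.
\end{enumerate}
\end{theorem}

The first condition in (ii) holds for all symmetric, exterior, and divided powers of degree at least three, and more generally for all Schur and Weyl functors of degree at least three. Over a finite field of odd characteristic, (ii) and (iii) together cover every $P$.

One construction serves for all these functors. Let $T(a_1,a_2,a_3)$ be a trilinear form in three vectors of variables. Introduce vectors $b_i,c_i,d_i$ of the same length as $a_i$, and scalars $z_1,z_2,z_3$. With indices modulo $3$, put
\begin{equation}
\label{eq:intro-cubic}
 f_T=T(a_1,a_2,a_3)+z_1z_2z_3
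 +\sum_{i=1}^3\bigl(z_{i+2}\,a_i\cdot b_i+z_i\,b_i\cdot c_i+z_{i+1}\,c_i\cdot d_i\bigr).
\end{equation}
Suppose that the three lengths are distinct, as can be arranged by padding. We prove that, over every field,
\[
 T\cong T'
 \quad\Longleftrightarrow\quad
 f_T\text{ and }f_{T'}\text{ are equivalent}.
\]
For a general functor, each monomial of \eqref{eq:intro-cubic} is replaced by a weight vector. An $n\times n\times n$ tensor gives a vector of $P(F^N)$ with $N=12n+O(1)$.

Reductions of linear size between several standard $\TI$-complete problems were obtained in \cite{GQ2025}, and alternating trilinear forms were treated in \cite{GQT2021}. Adjoining identity matrices and recognizing them by their ranks is the method of \cite{FGS2019,GQ2023}, and we use it in the last step of our argument. The main step must apply to an arbitrary $P$, where no matrix slices are available. We instead adjust a given equivalence until the gradings of the two vectors commute. The added terms in \eqref{eq:intro-cubic} then force the gradings to agree, for a purely combinatorial reason. Comparing gradings through the conjugacy of split tori is familiar from the theory of Lie algebras; see, for instance, \cite{Cornulier2016}.

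In Section~\ref{sec:preliminaries} we fix notation and state the results that we quote. The reduction is built and analyzed in Section~\ref{sec:construction}. Theorems~\ref{thm:forms} and~\ref{thm:dichotomy} are proved in Section~\ref{sec:dichotomy}, and Section~\ref{sec:functions} treats polynomial functions on finite fields.

\section{Tensors, functors, and weights}
\label{sec:preliminaries}

All vector spaces have finite dimension. The field $F$ and the functor $P$ are fixed and are not part of the input. A \emph{reduction} is a map between instances that preserves the answer and is computed with polynomially many operations in $F$, using finitely many fixed constants. Over a finite field this is an ordinary polynomial-time many-one reduction.

Tensors $T,T'\in U_1\otimes U_2\otimes U_3$ are \emph{isomorphic}, written $T\cong T'$, if
\[
 (g_1\otimes g_2\otimes g_3)T=T'
 \qquad\text{for some }g_i\in\GL(U_i).
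\]
A problem belongs to $\TI$ if it reduces to deciding this relation over $F$. It is \emph{$\TI$-complete} if there is also a reduction in the opposite direction.

\begin{lemma}[Padding]
\label{lem:padding}
Let $U_i\subseteq E_i$ and $T,T'\in U_1\otimes U_2\otimes U_3$. Then $T$ and $T'$ are isomorphic in $U_1\otimes U_2\otimes U_3$ if and only if they are isomorphic in $E_1\otimes E_2\otimes E_3$.
\end{lemma}

\begin{proof}
Automorphisms of $U_i$ extend to $E_i$. Conversely, let $W_i\subseteq U_i$ be the span of the contractions of $T$ with linear forms on the other two factors, and define $W_i'$ from $T'$ in the same way. Then $T\in W_1\otimes W_2\otimes W_3$. An isomorphism $(g_i)$ of the padded tensors maps $W_i$ onto $W_i'$, and each $g_i|_{W_i}$ extends to an automorphism of $U_i$.
\end{proof}

We use strict polynomial functors in the sense of Friedlander and Suslin \cite[Section~2]{FS1997}.

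\begin{definition}
\label{def:functor}
A \emph{strict polynomial functor} $P$ of degree at most $D$ assigns a vector space $P(V)$ to each vector space $V$, and a formal polynomial map
\[
 \Hom(V,W)\longrightarrow\Hom(P(V),P(W)),
 \qquad A\longmapsto P(A),
\]
of degree at most $D$ to each pair $V,W$. We require $P(\mathrm{id})=\mathrm{id}$ and the polynomial identity $P(BA)=P(B)P(A)$.
\end{definition}

A basis $\cB$ of $V$ gives a weight decomposition
\[
 P(V)=\bigoplus_{\mu:\cB\to\bZ_{\geq0}}P(V)_\mu,
\]
where the diagonal matrix $\diag(t_b)$ acts on $P(V)_\mu$ by the monomial $\prod_bt_b^{\mu(b)}$. We call $\mu$ a \emph{weight} of $P$ if $P(V)_\mu\neq0$. Its \emph{support} is $\{b:\mu(b)>0\}$. The width $w(P)$ is the largest cardinality of the support of a weight, so $w(P)\leq D$.

For $I\subseteq\cB$, the coordinate inclusion and projection identify $P(F^I)$ with the sum of the weight spaces whose support lies in $I$. Choose once and for all a basis in each of the finitely many nonzero spaces $P(F^k)_\mu$ with all entries of $\mu$ positive. The images of these bases under the order-preserving coordinate inclusions $F^k\to F^n$ form a basis of $P(F^n)$, with $O(n^{w(P)})$ elements. An instance of the orbit problem consists of $n$, in unary, and two vectors written in this basis.

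A weight vector defines a product of vectors. Let $\mu=(q_1,\ldots,q_e)$ have positive entries, and let $0\neq m\in P(F^e)_\mu$. For $v_1,\ldots,v_e\in V$, let $v:F^e\to V$ have columns $v_1,\ldots,v_e$, and set
\[
 \br{v_1,\ldots,v_e}=P(v)m\in P(V).
\]
This expression is homogeneous of degree $q_j$ in $v_j$. For every linear map $A:V\to W$,
\begin{equation}
\label{eq:naturality}
 P(A)\br{v_1,\ldots,v_e}=\br{Av_1,\ldots,Av_e}.
\end{equation}
If $b_1,\ldots,b_e$ are distinct members of a basis, then $\br{b_1,\ldots,b_e}$ is a weight vector with support $\{b_1,\ldots,b_e\}$. It is nonzero, because the corresponding map $v$ has a left inverse.

\begin{lemma}[Additivity]
\label{lem:additivity}
Suppose that $q_1=\cdots=q_e=1$ or that $e=w(P)$. Then $\br{v_1,\ldots,v_e}$ is additive in each argument, and each $q_j$ is either $1$ or a power of $\operatorname{char}F$.
\end{lemma}

\begin{proof}
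We treat the first argument. Let $a,a',b_2,\ldots,b_e$ be a basis of $F^{e+1}$. By homogeneity, the weight components of $\br{a+a',b_2,\ldots,b_e}$ have weights
\[
 (k,q_1-k,q_2,\ldots,q_e),
 \qquad 0\leq k\leq q_1.
\]
Under either hypothesis, only $k=0$ and $k=q_1$ can occur. The coordinate projections that kill $a$ or $a'$ identify these two components. Hence
\[
 \br{sa+ta',b_2,\ldots,b_e}
 =s^{q_1}\br{a,b_2,\ldots,b_e}+t^{q_1}\br{a',b_2,\ldots,b_e}
\]
as polynomials in $s,t$. Additivity for arbitrary vectors follows from \eqref{eq:naturality}. Sending $a'$ to $a$ gives the polynomial identity $(s+t)^{q_1}=s^{q_1}+t^{q_1}$, which proves the last assertion.
\end{proof}

The next lemma rests on a theorem of Borel and Tits: in a smooth connected affine algebraic group $H$ over any field $F$, all maximal $F$-split tori are conjugate under $H(F)$. A proof is given in \cite[Theorem~C.2.3]{CGP2015}.

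\begin{lemma}[Making two tori commute]
\label{lem:tori}
Let $0\neq x\in P(V)$, and let $S,S'\subseteq\GL(V)$ be $F$-split tori that preserve the line $Fx$. There is an $F$-linear automorphism $h$ of $V$ such that $P(h)x\in F^\times x$ and $hS'h^{-1}$ commutes with $S$.
\end{lemma}

\begin{proof}
The algebraic subgroup $H$ generated by $S$ and $S'$ is smooth, connected, and defined over $F$ \cite[Proposition~2.2]{Borel1991}. It preserves $Fx$. Enlarge $S$ and $S'$ to maximal $F$-split tori of $H$, and choose $h\in H(F)$ that conjugates the second of these onto the first.
\end{proof}

Here tori are algebraic groups, not their groups of $F$-points. The lemma is therefore as useful over $\bF_2$ as over an infinite field.

We need two further results. A \emph{system of tensors} consists of finitely many vector spaces and finitely many tensors, each factor of each tensor being one of the spaces or its dual. Vectors, linear maps, and bilinear maps are examples of such tensors. The \emph{type} of the system records which factors occur in which tensor. An isomorphism of systems is a family of linear isomorphisms, one for each space, that matches all the tensors.

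\begin{theorem}[Futorny--Grochow--Sergeichuk]
\label{thm:FGS}
Over any field, isomorphism of systems of tensors of order at most three, of any fixed type, belongs to $\TI$.
\end{theorem}

The construction is \cite[Theorem~1.1]{FGS2019}; see \cite{GQ2023} for its use as a polynomial-time reduction. The second result is from \cite{IQ2019}.

\begin{theorem}[Ivanyos--Qiao]
\label{thm:IQ}
Over a finite field of odd characteristic, one can decide in randomized polynomial time whether two tuples of square matrices $(M_k)$ and $(M_k')$ satisfy $g^tM_kg=M_k'$ for some invertible $g$ and all $k$.
\end{theorem}

The matrices need not be symmetric: each is replaced by its symmetric and skew-symmetric parts.

\section{Construction of the reduction}
\label{sec:construction}

In this section, $P$ satisfies one of the hypotheses of Theorem~\ref{thm:dichotomy}(ii). In the first case take $\mu=(1^e)$. In the second, take a weight $\mu=(q_1,\ldots,q_e)$ with $e=w(P)$ positive entries. Fix $0\neq m\in P(F^e)_\mu$. In both cases $e\geq3$, Lemma~\ref{lem:additivity} applies, and each map $\lambda\mapsto\lambda^{q_j}$ is an automorphism of $F$.

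Let $U_1,U_2,U_3$ have dimensions
\[
 0<n_1<n_2<n_3,
 \qquad s=n_1+n_2+n_3.
\]
For $i=1,2,3$, let $A_i=U_i$, let $C_i$ be a second copy of $U_i$, and let $B_i,D_i$ be copies of $U_i^*$. Let $Z_j=Fz_j$ be a line for $1\leq j\leq e$. These $12+e$ spaces are the \emph{blocks}. Sums and differences of indices in $\{1,2,3\}$ are taken modulo $3$. Group the blocks into \emph{parts}
\[
 E_j=Z_j\oplus A_j\oplus B_{j-1}\oplus C_{j-2}\oplus D_j
 \quad(1\leq j\leq3),
 \qquad
 E_j=Z_j\quad(4\leq j\leq e).
\]
Thus
\begin{equation}
\label{eq:dimensions}
 \dim E_j=1+s+n_j\quad(1\leq j\leq3).
\end{equation}
The nine triples
\[
 (A_i,B_i;z_{i+2}),
 \qquad
 (B_i,C_i;z_i),
 \qquad
 (C_i,D_i;z_{i+1})
\]
are the \emph{links}. The members of a link lie in the three different parts $E_1,E_2,E_3$. For fixed $i$, the three links join $A_i,B_i,C_i,D_i$ in a chain and use each of $z_1,z_2,z_3$ once.

In a link $(X,Y;z)$, the blocks $X$ and $Y$ are dual. Let $I(X,Y;z)$ be the product of $z$ with the identity tensor of $X\otimes Y$, with the factors ordered so that it lies in $E_1\otimes E_2\otimes E_3$. For $T\in U_1\otimes U_2\otimes U_3$, define
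\begin{equation}
\label{eq:extension}
 \widehat T=T+z_1\otimes z_2\otimes z_3+\sum_{\text{links }(X,Y;z)}I(X,Y;z).
\end{equation}
The eleven summands lie in different tensor products of blocks.

To transfer $\widehat T$ to $P$, let $V_j$ be the additive group of $E_j$ with the new scalar multiplication $\lambda*v=\lambda^{q_j}v$. The spaces $V_j$ and $E_j$ have the same subspaces, bases, and linear automorphisms. If $\mu=(1^e)$, they are equal. Put $V=V_1\oplus\cdots\oplus V_e$, so that
\[
 \dim V=4s+e.
\]
By Lemma~\ref{lem:additivity}, there is a linear map
\[
 \iota:E_1\otimes E_2\otimes E_3\longrightarrow P(V),
 \qquad
 v_1\otimes v_2\otimes v_3\longmapsto\br{v_1,v_2,v_3,z_4,\ldots,z_e}.
\]
It is injective, since it sends a product basis to nonzero weight vectors with distinct supports. Set
\[
 x_T=\iota(\widehat T).
\]
For $P=\Sym^d$ and $m$ the product of the $d$ basis vectors, $x_T$ is the form $f_Tz_4\cdots z_d$, with $f_T$ as in \eqref{eq:intro-cubic}.

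\begin{lemma}[The block torus]
\label{lem:block-torus}
There is an $F$-split torus $S\subseteq\GL(V)$ whose weight spaces on $V$ are exactly the blocks and which preserves $Fx_T$ for every $T$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the abelian group generated by $\alpha_1,\alpha_2,\alpha_3$, $\zeta_1,\zeta_2,\zeta_3$, and $\eta_1,\ldots,\eta_e$, with the relations $\sum\alpha_i=\sum\zeta_i=0$. It is free of rank $e+4$. Put $\psi(Z_j)=0$ for $j\geq4$, and for $i=1,2,3$ put
\[
 \begin{gathered}
 \psi(Z_i)=\zeta_i,\qquad
 \psi(A_i)=\alpha_i,\qquad
 \psi(B_i)=-\alpha_i-\zeta_{i+2},\\
 \psi(C_i)=\alpha_i+\zeta_{i+2}-\zeta_i,\qquad
 \psi(D_i)=-\alpha_i+2\zeta_i.
 \end{gathered}
\]
The values of $\psi$ on the three blocks of any summand of \eqref{eq:extension} add up to zero.

Let $q=q_1\cdots q_e$. Let the split torus with character group $\Lambda$ act on a block $X\subseteq V_j$ through
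\[
 \chi(X)=\frac{q}{q_j}\psi(X)+\eta_j,
\]
and let $S$ be its image in $\GL(V)$. Every summand of $x_T$ has character $\sum_jq_j\eta_j$, so $S$ preserves $Fx_T$.

Blocks in different parts are distinguished by the $\eta_j$. On the five blocks of $V_j$, $j\leq3$, the $\alpha$-components of $\psi$ are
\[
 0,\quad\alpha_j,\quad-\alpha_{j-1},\quad\alpha_{j-2},\quad-\alpha_j.
\]
These are distinct, so all the characters $\chi(X)$ are distinct.
\end{proof}

Call a basis $\cB$ of $V$ \emph{adapted} if each of its vectors lies in a block. It then contains a multiple of each $z_j$. When discussing supports, we denote this basis vector by $z_j$ as well. An \emph{edge} of $(x_T,\cB)$ is the support of a nonzero weight component of $x_T$ with respect to $\cB$.

\begin{lemma}
\label{lem:edges}
Let $\cB$ be adapted.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every edge has exactly one element in each $V_j$.
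\item The set $\{z_1,\ldots,z_e\}$ is an edge.
\item Let $(X,Y;z)$ be a link. For every $b\in\cB\cap X$ there is $b'\in\cB\cap Y$ such that $\{b,b',z,z_4,\ldots,z_e\}$ is an edge. The same holds with $X$ and $Y$ interchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $\widehat T$ in the basis $\cB$. The edges are the sets $\{b_1,b_2,b_3,z_4,\ldots,z_e\}$ for which $b_1\otimes b_2\otimes b_3$ has nonzero coefficient. This gives (i) and (ii). The identity tensor of $X\otimes Y$ has an invertible matrix in any two bases. Such a matrix has no zero row or column, which gives (iii).
\end{proof}

The links were chosen so that the edges determine the parts.

\begin{proposition}[Recovering the parts]
\label{prop:transversal}
Let $\cB$ be adapted. If $\Gamma\subseteq\cB$ meets every edge of $(x_T,\cB)$ in exactly one element, then $\Gamma=\cB\cap V_l$ for some $l$.
\end{proposition}

\begin{proof}
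By Lemma~\ref{lem:edges}(ii), $\Gamma$ contains exactly one of $z_1,\ldots,z_e$, say $z_l$. Consider the difference of indicator functions
\[
 \delta=\mathbf 1_\Gamma-\mathbf 1_{\cB\cap V_l}:\cB\longrightarrow\bZ.
\]
It vanishes on $z_1,\ldots,z_e$, and its sum over every edge is zero. By Lemma~\ref{lem:edges}(iii), if $\delta$ vanishes on one block of a link, then it vanishes on the other.

Fix $i$ and consider the chain $A_i,B_i,C_i,D_i$. If $l\leq3$, take the link of this chain that uses $z_l$. If $l\geq4$, take any of its links. Every basis vector in the two blocks of the chosen link shares an edge with $z_l$. It therefore lies neither in $\Gamma$ nor in $V_l$. Thus $\delta$ vanishes on these two blocks, and hence on the whole chain. This holds for each $i$, so $\delta=0$.
\end{proof}

For an adapted basis and $b\in\cB\cap E_j$, $j\leq3$, the \emph{slice} of $\widehat T$ at $b$ is its contraction with the coordinate function dual to $b$. It is a matrix on the other two factors.

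\begin{lemma}
\label{lem:ranks}
The slice at $b$ has rank $s+1$ if $b\in Z_j$, and rank at most $s$ otherwise.
\end{lemma}

\begin{proof}
The slice at $z_j$ is block diagonal. It has one entry from $z_1\otimes z_2\otimes z_3$, and one invertible block of size $n_i$ from each chain. Its rank is $s+1$.

If $b\notin Z_j$, each link involving the block of $b$ contributes a matrix of rank at most one. For $b\in A_j$, there is one such link, and $T$ contributes rank at most $n_3$. For the remaining blocks, there are at most two links and no contribution from $T$. The rank is therefore at most $n_3+1\leq s$.
\end{proof}

\begin{theorem}[Rigidity]
\label{thm:rigidity}
For $T,T'\in U_1\otimes U_2\otimes U_3$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $T\cong T'$;
\item $P(g)x_T=x_{T'}$ for some linear automorphism $g$ of $V$;
\item $P(g)x_T\in F^\times x_{T'}$ for some linear automorphism $g$ of $V$.
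\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $(g_1\otimes g_2\otimes g_3)T=T'$. Let $g$ act by $g_i$ on $A_i$ and $C_i$, by the contragredient of $g_i$ on $B_i$ and $D_i$, and trivially on the $Z_j$. It fixes all the added terms of \eqref{eq:extension}. By \eqref{eq:naturality}, $P(g)x_T=x_{T'}$. Thus (i) implies (ii), and clearly (ii) implies (iii).

Assume (iii). Both $S$ and $g^{-1}Sg$ preserve $Fx_T$. Replace $g$ by $gh^{-1}$, with $h$ as in Lemma~\ref{lem:tori}. We still have
\begin{equation}
\label{eq:line}
 P(g)x_T=\lambda x_{T'}
 \qquad\text{for some }\lambda\in F^\times,
\end{equation}
and now $S$ and $g^{-1}Sg$ commute. Choose a basis $\cB$ of common weight vectors. By Lemma~\ref{lem:block-torus}, both $\cB$ and $g\cB$ are adapted.

By \eqref{eq:line}, $g$ maps the edges of $(x_T,\cB)$ onto those of $(x_{T'},g\cB)$. Hence each set $\cB\cap g^{-1}V_j$ meets every edge of $(x_T,\cB)$ exactly once. Proposition~\ref{prop:transversal} shows that $g$ permutes $V_1,\ldots,V_e$. The dimensions \eqref{eq:dimensions} are distinct and greater than one. So $g$ preserves each of $V_1,V_2,V_3$ and permutes the lines $Z_4,\ldots,Z_e$.

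Write $g_j=g|_{E_j}$ for $j\leq3$. Then
\[
 P(g)x_T=\iota'\bigl((g_1\otimes g_2\otimes g_3)\widehat T\bigr),
 \qquad
 \iota'(v_1\otimes v_2\otimes v_3)=\br{v_1,v_2,v_3,gz_4,\ldots,gz_e}.
\]
Compare the components of the two sides of \eqref{eq:line} whose support is one fixed edge. This gives basis vectors $b_j\in V_j$, $j\leq3$, and $\kappa\in F^\times$ such that
\[
 \br{b_1,b_2,b_3,gz_4,\ldots,gz_e}=\kappa\br{b_1,b_2,b_3,z_4,\ldots,z_e}.
\]
For any $v_1,v_2,v_3$, there is an endomorphism of $V$ that sends $b_j$ to $v_j$ and fixes $Z_4,\ldots,Z_e$ pointwise. Applying it and using \eqref{eq:naturality}, we obtain $\iota'=\kappa\iota$. Since $\iota$ is injective, $(g_1\otimes g_2\otimes g_3)\widehat T$ is a nonzero multiple of $\widehat{T'}$. After rescaling $g_1$,
\begin{equation}
\label{eq:hat-isomorphism}
 (g_1\otimes g_2\otimes g_3)\widehat T=\widehat{T'}.
\end{equation}

The maps $g_j$ still send adapted bases to adapted bases, namely $\cB$ to a rescaling of $g\cB$, and they preserve the ranks of the corresponding slices. Lemma~\ref{lem:ranks} gives $g_jZ_j=Z_j$ for $j\leq3$. In an adapted basis, the terms of $\widehat T$ involving none of $z_1,z_2,z_3$ add up to $T$, and likewise for $T'$. It follows from \eqref{eq:hat-isomorphism} that
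\[
 (g_1\otimes g_2\otimes g_3)T=T'
 \qquad\text{in }E_1\otimes E_2\otimes E_3.
\]
Lemma~\ref{lem:padding} now gives (i).
\end{proof}

\section{Completeness and the dichotomy}
\label{sec:dichotomy}

We begin with the upper bound. A vector of $P(V)$ need not be a tensor on $V$, but it can always be recorded by elements of an algebra generated by copies of $V$.

\begin{proposition}[Membership]
\label{prop:membership}
Over any field, the orbit problem of a strict polynomial functor of finite degree belongs to $\TI$.
\end{proposition}

\begin{proof}
Let $D\geq1$ bound the degree of $P$, and let $V=F^n$. For $x\in P(V)$, consider the formal polynomial map
\[
 \Phi_x:\Hom(V,F^D)\longrightarrow P(F^D),
 \qquad A\longmapsto P(A)x.
\]
Every weight has support of size at most $D$. The values of $\Phi_x$ at coordinate projections therefore determine all weight components of $x$, and so determine $x$. Moreover,
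\begin{equation}
\label{eq:Phi}
 \Phi_{P(g)x}(A)=\Phi_x(Ag).
\end{equation}

Let $R$ be the algebra of formal polynomials on $\Hom(V,F^D)$ modulo those of order greater than $D$ at the origin. Its dimension is $\binom{Dn+D}{D}$. In a fixed basis of $P(F^D)$, the map $\Phi_x$ is a tuple of elements of $R$, of length independent of $n$. This tuple is computable in polynomial time. Indeed, if $x$ is a standard basis vector, then $\Phi_x$ is one of finitely many fixed polynomial maps, evaluated on at most $D$ columns of $A$.

For $1\leq k\leq D$, let $j_k:V\to R$ send $v$ to the linear function $A\mapsto(Av)_k$. Associate with $x$ the system consisting of the spaces $V$ and $R$, the multiplication of $R$, the maps $j_1,\ldots,j_D$, and the coordinates of $\Phi_x$. It has a fixed type, and all its tensors have order at most three.

An isomorphism from the system of $x$ to that of $y$ consists of $g\in\GL(V)$ and an algebra automorphism $\gamma$ of $R$ with
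\[
 \gamma j_k=j_kg\quad(1\leq k\leq D),
 \qquad
 \gamma(\Phi_x)=\Phi_y.
\]
The images of the $j_k$ generate $R$ as a unital algebra. So the first condition says precisely that $\gamma$ is the substitution $A\mapsto Ag$. By \eqref{eq:Phi}, the second then says that $P(g)x=y$. The two systems are therefore isomorphic exactly when $x$ and $y$ lie in the same orbit, and Theorem~\ref{thm:FGS} applies.
\end{proof}

For functors of width at most two, the information in $x$ is linear and bilinear over the prime field.

\begin{proposition}[Width at most two]
\label{prop:width-two}
Let $F$ be finite of odd characteristic $p$, and suppose $w(P)\leq2$. Then the orbit problem of $P$ is solvable in randomized polynomial time.
\end{proposition}

\begin{proof}
For $y\in P(F^k)$, let $y^+$ be the sum of its weight components with all $k$ entries positive. For $x\in P(V)$, let $c_x\in P(0)$ be its image under the map induced by $V\to0$. For $\xi,\eta\in V^*$, put
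\[
 Q_x(\xi)=\bigl(P(\xi)x\bigr)^+\in P(F),
 \qquad
 B_x(\xi,\eta)=\bigl(P(\xi,\eta)x\bigr)^+\in P(F^2),
\]
where $(\xi,\eta)$ is viewed as a map $V\to F^2$. Since $w(P)\leq2$, the vector $c_x$ and the values of $Q_x$ and $B_x$ at coordinate functions determine $x$.

The map $B_x$ is biadditive. To see this, let $y=P(\xi,\xi',\eta)x$. The map $(a,b,c)\mapsto(a+b,c)$ sends the weight $(i,j,k)$ to $(i+j,k)$. No weight has three positive entries. Hence $B_x(\xi+\xi',\eta)$ is the image of the components of $y$ with support $\{1,3\}$ or $\{2,3\}$. These contribute $B_x(\xi,\eta)$ and $B_x(\xi',\eta)$, respectively. The second argument is treated in the same way.

Let $\sigma:F^2\to F$ be addition. Decomposing $P(\xi,\eta)x$ by supports gives
\[
 Q_x(\xi+\eta)=Q_x(\xi)+Q_x(\eta)+P(\sigma)B_x(\xi,\eta).
\]
The last term is therefore symmetric in $\xi,\eta$, and
\[
 L_x(\xi)=Q_x(\xi)-\tfrac12P(\sigma)B_x(\xi,\xi)
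\]
is additive. Replacing $x$ by $P(g)x$ leaves $c_x$ unchanged and composes $L_x$ and $B_x$ with the transpose of $g$. Thus $x$ and $y$ lie in the same orbit if and only if $c_x=c_y$ and some $F$-linear automorphism of $V^*$ matches $(L_x,B_x)$ with $(L_y,B_y)$. The matrices of these maps over $\bF_p$ are computable in polynomial time.

It remains to express the second condition by bilinear forms over $\bF_p$. Choose $\theta\in F^\times$ with $F=\bF_p(\theta)$. Let $X=V^*\oplus\bF_p$, let $\Theta(\xi,t)=(\theta\xi,0)$, and let $X^\vee$ be the $\bF_p$-dual of $X$. Consider the bilinear forms on $X\oplus X^\vee$ whose values at $(u,\varphi),(u',\varphi')$, with $u=(\xi,t)$ and $u'=(\xi',t')$, are
\[
 \varphi'(u),\qquad
 \varphi'(\Theta u),\qquad
 tt',
\]
together with the $\bF_p$-coordinates of $tL_x(\xi')$ and $B_x(\xi,\xi')$.

The left and right radicals of the first form are $X^\vee$ and $X$. Its isometries are therefore the pairs consisting of an automorphism $\gamma$ of $X$ and its contragredient. The second form forces $\gamma$ to commute with $\Theta$. Equivalently, $\gamma$ preserves $V^*$ and $\bF_p$ and is $F$-linear on $V^*$. The third form forces $\gamma=\pm1$ on $\bF_p$, and after multiplying the isometry by $-1$ we may assume that the sign is positive. The remaining forms then say that $\gamma|_{V^*}$ matches the maps $L$ and $B$. Conversely, every $F$-linear automorphism that matches these maps gives an isometry of the tuples. Theorem~\ref{thm:IQ} finishes the proof.
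\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Parts (i) and (iii) are Propositions~\ref{prop:membership} and~\ref{prop:width-two}. For (ii), let $T,T'$ be tensors of the same format, with all sides at most $n$. By Lemma~\ref{lem:padding}, we may pad them to the format $n\times(n+1)\times(n+2)$. Theorem~\ref{thm:rigidity} shows that $T\cong T'$ if and only if $x_T$ and $x_{T'}$ lie in the same orbit in $P(F^N)$, where
\[
 N=12n+12+e.
\]
Order the standard basis of $V$ so that $V_1,\ldots,V_e$ occur consecutively. Each coordinate of $x_T$ is then zero or the product of an entry of $\widehat T$ with one of the finitely many coordinates of $m$. So $x_T$ is computable in polynomial time. Together with (i), this proves completeness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Equivalence of forms of degree $d$ is the orbit problem of $\Sym^d$, which has the weight $(1^d)$. It is $\TI$-complete by Theorem~\ref{thm:dichotomy}. This applies in particular to $d=3$, and any two $\TI$-complete problems reduce to one another.
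\end{proof}

\begin{corollary}[Schur and Weyl functors]
\label{cor:schur}
Over every field, the orbit problems of the Schur and Weyl functors attached to a partition of $d\geq3$ are $\TI$-complete.
\end{corollary}

\begin{proof}
In every characteristic, the multiplicity of the weight $(1^d)$ is the number of standard tableaux of the given shape. This number is positive.
\end{proof}

\begin{remark}
Theorem~\ref{thm:dichotomy} makes no hardness claim over an imperfect field for functors without a weight $(1^e)$, $e\geq3$. It also gives no algorithm for width two in characteristic $2$. Neither restriction affects Theorem~\ref{thm:forms} or Corollary~\ref{cor:schur}.
\end{remark}

\section{Polynomial functions and affine equivalence}
\label{sec:functions}

Let $F$ be finite. Distinct polynomials can then define the same function, so equivalence of functions is a different problem from equivalence of forms. Write $R_j$ for the space of functions $F^n\to F$ given by polynomials of degree at most $j$. It has a basis of monomials with all exponents less than $|F|$. Two functions are \emph{affinely equivalent} if one is the composite of the other with an invertible affine map of $F^n$. The affine group also acts on $R_d/R_{d-1}$, whose elements are cosets of a Reed--Muller code.

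\begin{theorem}[Affine equivalence]
\label{thm:functions}
Let $F$ be a finite field and let $d\geq3$. Affine equivalence in $R_d$ and affine equivalence in $R_d/R_{d-1}$ are both $\TI$-complete.
\end{theorem}

\begin{proof}
For $f\in R_d$, consider the system consisting of the spaces $R_1,\ldots,R_d$, the products
\[
 R_j\times R_1\longrightarrow R_{j+1}
 \qquad(1\leq j<d),
\]
and the vectors $1\in R_1$ and $f\in R_d$. A linear automorphism of $R_1$ that fixes $1$ is composition with an invertible affine map. The products span their targets, so this automorphism has a unique compatible extension to $R_2,\ldots,R_d$, given by the same affine map. Two such systems are thus isomorphic exactly when the functions are affinely equivalent. Replacing the last space by $R_d/R_{d-1}$ handles cosets. By Theorem~\ref{thm:FGS}, both problems belong to $\TI$.

For hardness, regard
\[
 \phi_T=f_Tz_4\cdots z_d\in\Sym^d(V)
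\]
as a function on $V^*$. If $T\cong T'$, then $\phi_T$ and $\phi_{T'}$ are linearly equivalent by Theorem~\ref{thm:rigidity}.

Conversely, suppose that $\phi_T$ and $\phi_{T'}$ are affinely equivalent modulo $R_{d-1}$. Write $\Delta_hf(u)=f(u+h)-f(u)$. A $d$-fold difference annihilates $R_{d-1}$, and for $v_1,\ldots,v_d\in V$,
\[
 \Delta_{h_1}\cdots\Delta_{h_d}(v_1\cdots v_d)
 =\sum_{\pi\in\mathfrak S_d}\ \prod_{k=1}^dv_{\pi(k)}(h_k).
\]
Hence the $d$-fold difference of $\phi_T$ is the multilinear form $x_T\in V^{\otimes d}$ obtained in Section~\ref{sec:construction} from
\[
 P(V)=V^{\otimes d},
 \qquad
 m=\sum_{\pi\in\mathfrak S_d}\varepsilon_{\pi(1)}\otimes\cdots\otimes\varepsilon_{\pi(d)},
\]
where $\varepsilon_1,\ldots,\varepsilon_d$ is the standard basis of $F^d$. The vector $m$ has weight $(1^d)$ and is nonzero in every characteristic. A multilinear form is determined by its values, so the linear part of the affine map carries $x_T$ to $x_{T'}$. Theorem~\ref{thm:rigidity} gives $T\cong T'$. The map $T\mapsto\phi_T$ is therefore a reduction to both problems.
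\end{proof}

Taking $F=\bF_2$ and $d=3$ shows that affine equivalence of cubic Boolean functions, given in algebraic normal form, is $\TI$-complete.

\end{document}
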